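\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{assp}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\class}{\mathscr{C}^{0,\varrho}_{\mathrm{pw}}S_d}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

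\title[Weyl law under very sparse noise]{Probabilistic Weyl law for twisted Toeplitz matrices under very sparse noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
No\"el proved that twisted Toeplitz matrices of size $N^d$ with piecewise $\varrho$-H\"older symbols obey the Weyl law after a polynomially small random perturbation of full rank. We determine how much noise is needed. Let $\gamma=\min(\kappa_1,2\varrho/(1+\varrho))$, where $\kappa_1$ is the codimension of the jump set. It is enough to perturb $m\gg N^{d-\gamma}$ randomly chosen entries by atomless variables of size $\exp(-o(N^\gamma))$. Both thresholds are optimal: exactly if $\gamma=1$, and up to a factor $\log N$ in general. For a piecewise Lipschitz symbol in dimension one, any number of random entries tending to infinity suffices.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the main result}

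Let $p:[0,1]^d_x\times\T^d_\xi\to\C$ have the Fourier expansion $p(x,\xi)=\sum_{\nu\in\Z^d}p_\nu(x)e^{2i\pi\langle\nu,\xi\rangle}$. Its twisted Toeplitz matrix, of size $n:=N^d$, is
\[
M_N(p):=\bigl(p_{s-t}(s/N)\bigr)_{s,t\in\{1,\dots,N\}^d}.
\]
We use the symbol class of No\"el \cite{Noel} and the first of his hypotheses.

\begin{defn}
Let $0<\varrho\le1$. A function $p$ belongs to $\class$ if it is smooth in $\xi$, with each $\partial_\xi^\beta p$ bounded, and if there are finitely many disjoint connected open sets $U_j$, with dense union in $[0,1]^d$, on each of which every $\partial_\xi^\beta p(\cdot,\xi)$ is $\varrho$-H\"older uniformly in $\xi$. We put $\mathscr U_p:=\bigcup_j\partial U_j$.
\end{defn}

\begin{assp}\label{A1}
For some $0<\kappa_1\le 1$, the $r$-neighbourhood of $\mathscr U_p$ in $[0,1]^d$ has volume $O(r^{\kappa_1})$.
\end{assp}

One may take $\kappa_1=1$ if $d=1$ or if the $\partial U_j$ are Lipschitz. The critical exponent will be
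\begin{equation}\label{gamma}
\gamma:=\min\Bigl(\kappa_1,\frac{2\varrho}{1+\varrho}\Bigr).
\end{equation}

Fix a non-constant complex random variable $\zeta$ with $\E|\zeta|^2<\infty$. Given $0<m\le n^2$ and $\delta>0$, both depending on $N$, our noise is
\[
E_N:=\delta\,(b_{ij}\zeta_{ij})_{1\le i,j\le n}.
\]
Here the $\zeta_{ij}$ are copies of $\zeta$, the $b_{ij}$ are Bernoulli variables of mean $m/n^2$, and all are independent. Thus $m$ is the expected number of perturbed entries. We always suppose that the noise is small in the sense that
\begin{equation}\label{small}
m\delta^2=o(n),\qquad\text{that is,}\qquad \E\|E_N\|_{\HS}^2=o(n).
\end{equation}

\begin{assp}\label{A2}
The law of $\zeta$ is not purely atomic, or $m\ge n^{1-o(1)}$.
\end{assp}

Let $\mu_N$ be the empirical spectral measure of $M_N(p)+E_N$, and $\mathrm L$ the Lebesgue probability measure on $[0,1]^d\times\T^d$. We say that \emph{the Weyl law holds} if $\mu_N\to p_*\mathrm L$ weakly in probability.

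\begin{thm}\label{main}
Let $p\in\class$, and let Assumptions \ref{A1} and \ref{A2} hold. If
\begin{equation}\label{thresholds}
\frac{m}{N^{d-\gamma}}\longrightarrow\infty\qquad\text{and}\qquad \log_+\frac1\delta=o(N^\gamma),
\end{equation}
then the Weyl law holds.
\end{thm}

\begin{cor}\label{cor}
Let $R_N$ be deterministic, with $\|R_N\|=O(1)$ and $\rank R_N=O(N^{d-\kappa})$ for some $\kappa>0$. Then Theorem \ref{main} holds for $M_N(p)+R_N+E_N$, with $\min(\gamma,\kappa)$ in place of $\gamma$.
\end{cor}

Neither exponent in \eqref{thresholds} can be improved, for any value of the parameters.

\begin{thm}\label{sharp}
\begin{enumerate}
\item Let $d\ge1$ and $0<\varrho,\kappa_1\le1$, with $\kappa_1=1$ if $d=1$. There is $p\in\class$ satisfying Assumption \ref{A1} for which the Weyl law fails whenever, for all large $N$,
\[
m\le N^{d-\gamma}/\log N\qquad\text{or}\qquad \delta\le\exp(-N^\gamma\log N).
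\]
\item If either condition in \eqref{thresholds} fails with $\gamma=1$, then the Weyl law fails for $p=e^{2i\pi K\xi_1}$ for some integer $K\ge1$.
\end{enumerate}
\end{thm}

The main theorem of \cite{Noel} gives the Weyl law under Assumption \ref{A1} and three further hypotheses. The sets $\{|p-z|^2\le t\}$ must have volume $O(t^{\kappa_2})$, uniformly in $z$. The coupling constant must be a power of $N$. The noise must make every polynomially bounded deterministic matrix polynomially well invertible. The last hypothesis fails if the noise has a zero row, so for $E_N$ it requires $m\gtrsim N^d\log N$. In Theorem \ref{main}, all but a polynomially small fraction of the rows may be left untouched.

\begin{exmp}
Let $d=1$ and let $\zeta$ be Gaussian. If $p$ is piecewise Lipschitz, then $\log\log N$ random entries of size $e^{-\sqrt N}$ produce the Weyl law. For the piecewise $\frac12$-H\"older class, the critical number of entries is $N^{1/3+o(1)}$ and the critical size is $\exp(-N^{2/3+o(1)})$.
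\end{exmp}

\section{Related results and comments}

\subsection{Related results}
General results on regularization by small dense noise are due to \'Sniady \cite{Sn}, Guionnet, Wood and Zeitouni \cite{GWZ}, and Vogel and Zeitouni \cite{VZ}. Weyl laws were proved for Toeplitz and twisted Toeplitz matrices by Basak, Paquette and Zeitouni \cite{BPZ1,BPZ2} and Sj\"ostrand and Vogel \cite{SV}, and for quantized tori by Christiansen and Zworski \cite{CZ} and Vogel \cite{V}.

For sparse noise added to an arbitrary matrix, the smallest singular value is controlled by Tao and Vu \cite{TV} when $m\ge n^{1+a}$, and by Shah, Srivastava and Zeng \cite{SSZ} for about $n\log^6n$ Gaussian entries. Bertoni \cite{Be} recently obtained the Weyl law on quantized tori with $n$ random diagonal entries, for smooth symbols that are even in $\xi$. The positions of the entries matter: Giandinoto and Shapiro \cite{GS} find a different limit for tridiagonal matrices with tridiagonal noise.

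We borrow several ideas. Deleting a few random rows in Lemma \ref{row} is an analytic form of the pinning method used for ranks in \cite{CEGHR}. The log-determinant of a sparse matrix is followed along an incremental process by Sah, Sahasrabudhe and Sawhney \cite{SSS}. He and Huang \cite{HH} also treat matrices of bounded degree with a smallest singular value bound on the exponential scale only. Identity \eqref{dbar} is an operator form of the formula for the regularized Brown measure \cite{HS}. The switches of Section \ref{sec:sharp} are in the spirit of Berg's exchange of weighted shifts \cite{Berg}, Meshkov's construction \cite{Me}, and the cut Jordan block of \cite{GWZ}.

\subsection{Comments on the hypotheses of Theorem \ref{main}}
Condition \eqref{small} cannot be dropped: $p=0$, $m=n^2$ and $\delta=n^{-1/2}$ give the circular law. Assumption \ref{A2} allows, for instance, random signs with $m=n/\log n$.

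Two points remain open. For $\gamma<1$, a factor $\log N$ separates Theorems \ref{main} and \ref{sharp}. We also do not know whether Theorem \ref{main} holds for purely atomic $\zeta$ when $m\le n^{1-c}$. Assumption \ref{A2} is used only in Proposition \ref{least}.

\subsection{Outline of the proof}
We cut off the singular values of the shifted matrix at $e^{-T}$, integrate the log-determinant over the shift $z$, and increase $T$ to infinity. Section \ref{sec:det} reaches every $T=o(N^\gamma)$ without noise. In Section \ref{sec:deloc} we show that, for any matrix and most $z$, the singular vectors with very small singular values are spread over many coordinates. Consequently, if there are many such singular values, one random entry raises the determinant on average (Section \ref{sec:row}). The determinant is bounded above, so this cannot go on for long. In Section \ref{sec:pot} we deduce that about $n/T$ entries allow us to double $T$, and we sum over the dyadic scales. Sections \ref{sec:proof} and \ref{sec:sharp} contain the proofs of the two theorems.

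\subsection*{Notations}
We write $\|\cdot\|$, $\|\cdot\|_{\HS}$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms. The principal submatrix of $X$ indexed by $I$ is $X_I$, and $\cN(X,s)$ is the number of singular values of $X$ in $[0,s]$. We fix a disc $D$ centred at $0$ and write $dz$ for area. For $0\le T\le\infty$, set
\begin{gather*}
\Psi_T(X):=\tfrac12\log\det(X^*X+e^{-2T}),\qquad \Phi_T(B):=\frac1n\int_D\Psi_T(B-z)\,dz,\\
\phi_T(z):=\tfrac12\int\log(|p-z|^2+e^{-2T})\,d\mathrm L,\qquad \Phi_*:=\int_D\phi_\infty\,dz.
\end{gather*}
For finite $T$, set
\[
\cD_T(B):=\frac Tn\int_D\cN(B-z,e^{-T})\,dz .
\]
Theorem \ref{main} and Corollary \ref{cor} are proved together. Until Section \ref{sec:sharp} we put $A:=M_N(p)+R_N$ and decrease $\gamma$ if necessary, so that $\|R_N\|_1=O(nN^{-\gamma})$. Note that $\|A\|=O(1)$.

A matrix $B$ is \emph{tame} if $\|B\|_{\HS}^2\le C_0n$, where $C_0$ is fixed so that $A+E$ is tame whenever $\|E\|_{\HS}^2\le n$. Constants $c,C>0$ may depend on $D$, $p$, the sequence $(R_N)$ and the law of $\zeta$. We always take $N$ large.

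\section{Singular values of the unperturbed matrix}\label{sec:det}

\subsection{Elementary estimates}
Let $B$ be tame, with eigenvalues $\lambda_j$, and let $s_j$ be the singular values of $B-z$. Since $\prod s_j=\prod|\lambda_j-z|$, we have on $D$
\[
Y_B(z):=\frac1n\sum_j\log_+\frac1{s_j}\le C+\frac1n\sum_j\log_+\frac1{|\lambda_j-z|}.
\]
Also $T\cN(B-z,e^{-T})\le nY_B(z)$. Hence, uniformly in $T$,
\begin{equation}\label{bounds}
\|Y_B\|_{L^2(D)}\le C,\qquad |\Phi_T(B)|\le C,\qquad \cD_T(B)\le C .
\end{equation}
Differentiating in the cut-off gives
\begin{equation}\label{deriv}
0\le-\partial_t\Psi_t(X)\le\cN(X,e^{-t/2})+ne^{-t}.
\end{equation}
For fixed $t<\infty$ we have the Szeg\H o-type limit (cf.\ \cite{KMS})
\begin{equation}\label{szego}
\|B-M_N(p)\|_1=o(n)\quad\Longrightarrow\quad n^{-1}\Psi_t(B-\cdot)\to\phi_t\ \text{ in }L^1(D).
\end{equation}
Indeed, $|\Psi_t(X)-\Psi_t(X')|\le e^t\|X-X'\|_1$, so we may assume that $B=M_N(p)$ and that only finitely many $p_\nu$ are nonzero. The $p_\nu$ are bounded, and continuous off the closed null set $\mathscr U_p$. So the normalized trace of $((B-z)^*(B-z))^k$ is, up to $o(1)$, a Riemann sum for $\int|p-z|^{2k}d\mathrm L$. This gives \eqref{szego}.

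\subsection{Almost normal matrices}
\begin{lem}\label{normal}
Let $B$ and $K$ be $n'\times n'$ matrices, and let $s>0$ satisfy $s^2\ge2\|[B,B^*]\|$. Then
\[
\int_D\cN(B+K-z,s)\,dz\le C(n's^2+\|K\|_1).
\]
\end{lem}

\begin{proof}
Put $X=B-z$, $G=(X^*X+s^2)^{-1}$ and $\widetilde G=(XX^*+s^2)^{-1}$. We have $\partial_{\bar z}(X^*\widetilde G)=-s^2G\widetilde G$, and $X^*\widetilde G=-z^{-1}+O(|z|^{-2})$ at infinity. By Stokes' formula,
\begin{equation}\label{dbar}
\int_\C s^2G\widetilde G\,dz=\pi\,\mathrm{Id}.
\end{equation}
Since $G\widetilde G=G(1-\widetilde G[B,B^*])G$, its Hermitian part is at least $G^2/2$. Moreover $\one_{[0,s]}(|X|)\le4s^4G^2$. The same applies to every $t\ge s$ in place of $s$, so in the sense of operators
\begin{equation}\label{proj}
\int_D\one_{[0,t]}(|X|)\,dz\le\min(8\pi t^2,|D|),\qquad t\ge s .
\end{equation}
Let $M=\max(|X|,4s)$. Then $M^{-1}=\int_{4s}^\infty\one_{[0,t]}(|X|)t^{-2}dt$, and \eqref{proj} gives $\int_DM^{-1}dz\le C$. The same bound holds for $\widetilde M=\max(|X^*|,4s)$.

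Write $X=U|X|$ with $U$ unitary, so that $\widetilde M=UMU^*$. Then $\rank(UM-X)\le\cN(X,4s)$, and
\[
UM+K=UM^{1/2}(1+V)M^{1/2},\qquad V:=M^{-1/2}U^*KM^{-1/2}.
\]
At most $2\|V\|_1$ singular values of $V$ exceed $1/2$. Therefore
\[
\cN(X+K,s)\le\cN(X,4s)+2\|V\|_1.
\]
If $K=\sum k_ju_jv_j^*$ is a singular value decomposition, then $2\|V\|_1\le\sum k_j(u_j^*\widetilde M^{-1}u_j+v_j^*M^{-1}v_j)$. Integration over $D$ finishes the proof.
\end{proof}

\begin{prop}\label{input}
Let $N^{-\gamma}\le h\le1$ and $B=M_N(p)+K+W$, with $\|K\|_1=O(nh)$ and $\|W\|=O(\sqrt h)$. Then
\begin{equation}\label{count}
\int_D\cN(B-z,s)\,dz=O\bigl(n(s^2+h)\bigr)\qquad\text{uniformly in }s>0.
\end{equation}
If $T\to\infty$ and $hT\to0$, then $\Phi_T(B)\to\Phi_*$.
\end{prop}

\begin{proof}
1. Extend $p_\nu|_{U_j}$ to a $3\Z^d$-periodic function $p_{j,\nu}$ whose $\varrho$-H\"older norm decays rapidly in $\nu$. For this, use McShane's extension, cut off, and periodize. On $\ell^2((\Z/3N\Z)^d)$, define
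\[
(A_ju)(s)=\sum_\nu p_{j,\nu}(s/N)u(s-\nu).
\]
Let $\widetilde A_j$ be obtained by mollifying the coefficients at scale $w=N^{-1/(1+\varrho)}$. This changes them by $O(w^\varrho)$ and makes them $O(w^{\varrho-1})$-Lipschitz, with constants decaying rapidly in $\nu$. Hence
\[
\|A_j-\widetilde A_j\|\le Cw^\varrho\le C\sqrt h,\qquad \|[\widetilde A_j,\widetilde A_j^*]\|\le Cw^{\varrho-1}/N\le Ch .
\]

2. Let $\Lambda_j$ be the set of $s\in\{1,\dots,N\}^d$ with $s/N\in U_j$, and let $\Lambda_0$ be the set of remaining sites. If $s\in\Lambda_j$ and $s+\nu\notin\Lambda_j$, then $s/N$ is within $|\nu|/N$ of $\mathscr U_p\cup\partial[0,1]^d$. By Assumption \ref{A1}, there are at most $Cn(|\nu|/N)^{\kappa_1}$ such $s$. Likewise $|\Lambda_0|\le CnN^{-\kappa_1}$.

The trace norm is at most the sum of the moduli of the entries. So, up to errors of trace norm $O(nh)$, we have $M_N(p)=0_{\Lambda_0}\oplus\bigoplus_jP_j$ and $A_j=P_j\oplus P_j'$. Here $P_j=M_N(p)_{\Lambda_j}$, and $P_j'$ is the compression of $A_j$ to the complement of $\Lambda_j$. After reordering the coordinates,
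\[
B\oplus\bigoplus_jP_j'=\Bigl(0_{\Lambda_0}\oplus\bigoplus_j\widetilde A_j\Bigr)+K'+W',\qquad\|K'\|_1=O(nh),\quad\|W'\|=O(\sqrt h).
\]
Lemma \ref{normal}, applied with $s+C\sqrt h$, gives \eqref{count}.

3. By \eqref{deriv} and \eqref{count}, $0\le\Phi_t(B)-\Phi_T(B)=O(e^{-t}+hT)$ for $t\le T$. Apply \eqref{szego} and let $t\to\infty$.
\end{proof}

\section{Delocalization of singular vectors}\label{sec:deloc}

The following lemma is deterministic. Its matrix $\Pi$ is a smoothed projection onto the singular vectors with singular value below $\eta$.

\begin{lem}\label{deloc}
Let $B$ be tame, $0<\sigma\le\frac12$, $\eta>0$ and $a\ge2\log n+6$. Let $1\le r\le\sigma n$ be an integer. Put $X=B-z$ and $\Pi=\eta^2(X^*X+\eta^2)^{-1}$. For all $z\in D$ outside a set of area at most
\[
\frac Ca\Bigl(\frac{\sigma n}r\log\frac1\sigma+\log n\Bigr),
\]
the following holds. If $\cN(X,\eta)\ge r$, then every $\Pi'\ge0$ with $\rank(\Pi-\Pi')\le r/4$ has at least $\sigma n/4$ diagonal entries $\ge e^{-a}$.
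\end{lem}

\begin{proof}
We discard the eigenvalues of $B$. Let $H=X^*X$, and let $w_1\ge\dots\ge w_n$ be the eigenvalues of $W=H^{-1}$. For $|I|=r$, put
\[
h_I=\log\det H_{I^c},\qquad F=\log\sum_{|I|=r}e^{h_I},\qquad g_I=F-h_I\ge0 .
\]
By the Cauchy--Binet formula, $h_I$ and $F$ are subharmonic in $z$, and $F=2(n-r)\log|z|+O(1)$ at infinity. By Jacobi's identity,
\begin{equation}\label{jacobi}
e^{-g_I}=\frac{\det W_I}{\sum_{|J|=r}\det W_J},\qquad 1\le\frac{\sum_{|J|=r}\det W_J}{w_1\cdots w_r}\le n^r .
\end{equation}
We look for many disjoint sets $I$ for which $g_I$ is small.

1. \emph{Avoiding a given set at one point.} Let $U$ be a set of $u\le\sigma n-r$ indices. The ordered eigenvalues $w_j'$ of $W_{U^c}$ satisfy $w_j'\le w_j$, and $\det W_{U^c}=\det W\det H_U$. Thus
\[
\prod_{j\le r}\frac{w_j'}{w_j}\ge\prod_{j\le n-u}\frac{w_j'}{w_j}=\det H_U\prod_{j>n-u}w_j\ge|\det(B_U-z)|^2\Bigl(\frac u{\tr H}\Bigr)^u .
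\]
Some $I\subset U^c$ has $\det W_I\ge n^{-r}w_1'\cdots w_r'$. So, for $z$ within distance $2$ of $D$,
\begin{equation}\label{escape}
\min_{I\subset U^c}g_I(z)\le2r\log n+C\sigma n\log\frac1\sigma-2\log|\det(B_U-z)| .
\end{equation}

2. \emph{From a point to a square.} Cover $D$ by the squares $Q$ of a grid of mesh $\rho=\sqrt\sigma$ that meet it. Let $\omega(z)\ge0$ be the mean of $F$ over the disc $D(z,2\rho)$, minus $F(z)$. The Riesz mass of $F$ is $O(n)$, so Jensen's formula gives $\int_\C\omega\le Cn\rho^2$. For $z_0\in Q$, the positivity of $g_I$ and the subharmonicity of $h_I$ give
\[
\int_Qg_I\le\int_{D(z_0,2\rho)}g_I\le4\pi\rho^2\bigl(g_I(z_0)+\omega(z_0)\bigr).
\]
Minimize over $I\subset U^c$, use \eqref{escape}, and average over $z_0\in Q$. The polynomial $\pm\det(B_U-z)$ is monic of degree $u$, so the mean of $-\log|\det(B_U-z)|$ over $Q$ is at most $u\log(C/\rho)$. We obtain
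\[
\min_{I\subset U^c}\int_Qg_I\le c_Q:=4\pi\int_Q\omega+C\rho^2\Bigl(r\log n+\sigma n\log\frac1\sigma\Bigr).
\]
Let $\ell=\lfloor\sigma n/r\rfloor$. Taking for $U$ the union of the sets already chosen, we find disjoint sets $I_1,\dots,I_\ell$, depending only on $Q$, with $\int_Qg_{I_l}\le c_Q$. Define $g=\ell^{-1}\sum_lg_{I_l}$ on each $Q$. Then
\begin{equation}\label{intg}
\int_Dg\le C\Bigl(r\log n+\sigma n\log\frac1\sigma\Bigr).
\end{equation}

3. \emph{Conclusion.} Suppose that the assertion fails at $z$, for a matrix $\Pi'$. We have $W=\Pi^{1/2}(W+\eta^{-2})\Pi^{1/2}$ and $w_r\ge\eta^{-2}$. Hence $\det W_I\le2^rw_1\cdots w_r\det\Pi_I$, and \eqref{jacobi} gives $e^{-g_I}\le2^r\det\Pi_I$.

Let $k_l$ be the number of $j\in I_l$ with $\Pi'_{jj}<e^{-a}$. Then $\sum k_l\ge\ell r-\sigma n/4\ge\ell r/2$. On the span of these $k_l$ coordinates, the quadratic form $\Pi'$ is at most $ne^{-a}$. So $\Pi_{I_l}$ has at least $k_l-r/4$ eigenvalues $\le ne^{-a}$, and its other eigenvalues are at most $1$. It follows that
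\[
g(z)\ge\frac r4(a-\log n)-r\log2\ge\frac{ra}8 .
\]
Markov's inequality and \eqref{intg} bound the area of the set of such $z$.
\end{proof}

\section{Modifying one row}\label{sec:row}

Choose a bounded Borel set $Z$ with $\Pb(\zeta\in Z)>0$ such that $\zeta^\flat$, the variable $\zeta$ conditioned on $Z$, is not constant. If $\zeta$ is not purely atomic, we choose $Z$ so that $\zeta^\flat$ has no atoms.

An \emph{$L$-move} acts on $B=A+E$ as follows. It picks a row $i$ and distinct columns $j_1,\dots,j_L$ uniformly at random, and overwrites the entries $E_{ij_l}$ by independent copies of $\delta\zeta^\flat$. It therefore adds a matrix $e_iv^*$ to $B$.

\subsection{The loss}
Let $B$ be tame, $z\in D$, $X=B-z$, $T\ge\log n$ and $\eta=e^{-T}$. Denote the $i$th row of $X$ by $x_i^*$. Let $X^S$ be $X$ with the rows in the set $S$ replaced by zero. Put
\begin{gather*}
G^S=((X^S)^*X^S+\eta^2)^{-1},\qquad\widetilde\Pi^S=\eta^2(X^S(X^S)^*+\eta^2)^{-1},\\
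\Delta_S(i,v)=\Psi_T((X+e_iv^*)^S)-\Psi_T(X^S).
\end{gather*}
Since $1+\|X\|^2/\eta^2\le e^{4T}$, deleting a row lowers $\Psi_T$ by at most $2T$. Inserting a row can only raise it. Thus
\begin{equation}\label{crude}
0\le\Psi_T(X)-\Psi_T(X^S)\le2T|S|,\qquad\Delta_S(i,v)\ge-2T .
\end{equation}
For an integer $R\ge1$, let $\E_R$ denote the average over $S=S_k:=\{\iota_1,\dots,\iota_k\}$. Here $k$ is uniform in $\{0,\dots,R-1\}$, and the $\iota_l$ are independent uniform rows. By \eqref{crude},
\begin{equation}\label{pinned}
\Phi_{T,R}(B):=\frac1n\int_D\E_R\Psi_T((B-z)^S)\,dz=\Phi_T(B)+O(RT/n).
\end{equation}

\begin{lem}\label{row}
For $i\notin S$,
\begin{equation}\label{ratio}
e^{2\Delta_S(i,v)}=|1+v^*G^Sx_i|^2+\widetilde\Pi^S_{ii}\,v^*G^Sv .
\end{equation}
Moreover, for every $v\ne0$, with $y_-=\max(-y,0)$,
\begin{equation}\label{loss}
\frac1n\sum_i\E_R\sup_{\lambda\in\C}\Delta_S(i,\lambda v)_-\le\frac{2T}R .
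\end{equation}
\end{lem}

\begin{proof}
Let $i\notin S$ and $x=x_i$. Write $(u,u')=u^*G^{S\cup\{i\}}u'$ and $|u|^2=(u,u)$. Then
\[
e^{2\Delta_S(i,v)}=\frac{1+|x+v|^2}{1+|x|^2}.
\]
The Sherman--Morrison formula gives
\[
\widetilde\Pi^S_{ii}=\frac1{1+|x|^2},\qquad v^*G^Sx=\frac{(v,x)}{1+|x|^2},\qquad v^*G^Sv=\frac{(1+|x|^2)|v|^2-|(v,x)|^2}{1+|x|^2},
\]
and \eqref{ratio} follows. The last numerator is unchanged when $x$ is replaced by $x+\lambda v$. It is therefore at most $(1+|x+\lambda v|^2)|v|^2$, which gives
\[
2\Delta_S(i,\lambda v)_-\le\log v^*G^{S\cup\{i\}}v-\log v^*G^Sv .
\]
This also holds for $i\in S$, where both sides vanish. Take $S=S_k$ and $i=\iota_{k+1}$, and sum over $k<R$. The right side telescopes to at most $\log(1+\|X\|^2/\eta^2)\le4T$.
\end{proof}

\begin{cor}\label{mono}
Let $T\ge\log n$.
\begin{enumerate}
\item If $B_0,\dots,B_q$ are almost surely tame and are obtained by successive independent $1$-moves, then $\E\Phi_T(B_q)\ge\E\Phi_T(B_0)-CT\sqrt q/n$.
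\item Let the law of $E$ be invariant under permutations of the rows. If $\|E\|_{\HS}^2\le n$ and $E$ has at most $q$ nonzero rows, then $\E\Phi_T(A+E)\ge\Phi_T(A)-CT\sqrt{q\log(eq)}/n$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{loss}, a $1$-move lowers $\E\Phi_{T,R}$ by at most $CT/(Rn)$. Now (1) follows from \eqref{pinned} with $R=\lceil\sqrt q\rceil$.

For (2), we may assume $q\le n$. Condition on the multiset of rows, and insert the nonzero ones one at a time. The $k$th goes to a uniform position among the $n-k+1$ free ones. By \eqref{loss}, its expected cost is at most $\frac n{n-k+1}\cdot\frac{CT}{Rn}$. Since $\sum_{k\le q}\frac n{n-k+1}\le q\log(eq)$, it remains to take $R=\lceil\sqrt{q\log(eq)}\rceil$.
\end{proof}

\subsection{The gain}
\begin{lem}\label{gain}
Let $\eps>0$ be small enough, and let $\eps^{-14}\max(\log n,\log\frac1\delta)\le T\le n$. Let $B$ be tame, with $\cD_T(B)\ge\eps$. There is a set $\Omega\subset D$ of area at least $c\eps^2$ with the following property. For $z\in\Omega$ and $|S|\le c\eps n/T$, an $L$-move has $\Delta_S(i,v)\ge T/4$ with probability at least $c\eps^8$. The constants do not depend on $L$.
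\end{lem}

\begin{proof}
Let $r=\lceil\eps n/(2|D|T)\rceil$, so that $r\le\eps^4n$. The function $T\cN(B-z,\eta)/n$ has integral at least $\eps$, and is bounded in $L^2(D)$ by \eqref{bounds}. By the Cauchy--Schwarz inequality, $\cN(B-z,\eta)\ge r$ on a set of area at least $c\eps^2$.

Apply Lemma \ref{deloc} to $B$ at $z$ and to $B^*$ at $\bar z$, with $\sigma=\eps^4$ and $a=T/2$. The exceptional sets have area $O(\eps^3\log\frac1\eps)$, and we remove them to obtain $\Omega$.

Let $z\in\Omega$ and $|S|\le r/8$. At least $\eps^4n/4$ indices $j$ satisfy $\Pi_{jj}\ge e^{-T/2}$. Since $\rank(\widetilde\Pi^S-\widetilde\Pi^\emptyset)\le2|S|$, at least $\eps^4n/8$ indices $i\notin S$ satisfy $\widetilde\Pi^S_{ii}\ge e^{-T/2}$. The move selects such indices $j_1$ and $i$ with probability at least $\eps^8/32$.

Condition on everything except the value written at $(i,j_1)$. For some $y\in\C$ independent of that value,
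\[
\|\Pi^{1/2}v\|\ge\delta|\zeta^\flat-y|\,\Pi_{j_1j_1}^{1/2}.
\]
As $\zeta^\flat$ is not constant, $|\zeta^\flat-y|\ge c$ with probability at least $c$, uniformly in $y$. Finally $G^S\ge\eta^{-2}\Pi$, so \eqref{ratio} gives $e^{2\Delta_S(i,v)}\ge c^2\delta^2e^{T}\ge e^{T/2}$.
\end{proof}

\section{Estimates of the logarithmic potential}\label{sec:pot}

We now assume \eqref{thresholds}. In particular $m\to\infty$. By \eqref{small}, the event $\mathcal T=\{\|E_N\|_{\HS}^2\le n\}$ has probability tending to $1$.

\subsection{Singular values above $e^{-\tau n}$}
\begin{prop}\label{multi}
For every sufficiently small $\eps>0$,
\[
\liminf_{N\to\infty}\E\bigl[\one_{\mathcal T}\,\Phi_{\eps^{14}n}(A+E_N)\bigr]\ge\Phi_*-C\eps .
\]
\end{prop}

\begin{proof}
Let $\Theta=\max(n/m,\log n,\log\frac1\delta)$, which is $o(N^\gamma)$. Put $T_k=2^k\eps^{-14}\Theta$, and let $K$ be the largest index with $T_K\le\eps^{14}n$. For $0\le k\le K$, set
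\[
\eps_k=\eps\,2^{-\min(k,K-k)/14},\qquad q_k=\lceil\eps_k^{-12}n/T_k\rceil,\qquad q=\sum_kq_k .
\]
Then $q\to\infty$, and
\begin{equation}\label{scales}
\eps_k^{-14}\Theta\le T_k\le\eps_k^{14}n,\qquad\sum_k\eps_k\le C\eps,\qquad q\le C\eps^2m .
\end{equation}

1. \emph{One scale.} Let $B_0=A+E'$ with $\|E'\|_{\HS}^2\le n/2$, and let $B_1,\dots,B_q$ result from independent $1$-moves. These matrices are tame, because $q\delta^2=o(n)$. Divide the moves into consecutive groups of sizes $q_0,\dots,q_K$. Consider group $k$, which runs from time $t_0$ to $t_1=t_0+q_k$. Write $T=T_k$ and $R=\lceil\eps_k^{-12}\rceil$. By \eqref{scales}, Lemma \ref{gain} applies with $\eps_k$ to all $|S|<R$. Together with \eqref{loss}, it gives
\[
\E\Phi_{T,R}(B_{t+1})-\E\Phi_{T,R}(B_t)\ge\frac Tn\Bigl(c\eps_k^{10}\,\Pb\bigl(\cD_T(B_t)\ge\eps_k\bigr)-C\eps_k^{12}\Bigr).
\]
If this probability were at least $\eps_k$ for all $t_0\le t<t_1$, the total increase would be at least $c/\eps_k-C$. For small $\eps$ this is impossible, since $|\Phi_{T,R}|\le C$ by \eqref{bounds} and \eqref{pinned}.

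Hence $\E\cD_T(B_t)\le C\eps_k$ for some $t_0\le t<t_1$. For this $t$, \eqref{deriv} gives $\E\Phi_{4T}(B_t)\ge\E\Phi_{2T}(B_t)-C\eps_k$. Apply Corollary \ref{mono}(1) with $2T$ before time $t$, and with $4T$ after it. Since $T\sqrt{q_k}/n\le2\eps_k$, we get
\[
\E\Phi_{4T}(B_{t_1})\ge\E\Phi_{2T}(B_{t_0})-C\eps_k .
\]
Now sum over $k$. As $4T_K\ge\eps^{14}n$ and $\Phi_T$ decreases in $T$,
\begin{equation}\label{chain}
\E\Phi_{\eps^{14}n}(B_q)\ge\Phi_{2T_0}(B_0)-C\eps .
\end{equation}

2. \emph{Splitting the noise.} Let $\nu$ be the law of an entry of $E_N$, let $\nu^\flat$ be the law of $\delta\zeta^\flat$, and put $\theta=1-e^{-2q/n^2}$. For small $\eps$, \eqref{scales} gives $\theta\le\frac12\Pb(\zeta\in Z)m/n^2$. So $\nu=(1-\theta)\nu'+\theta\nu^\flat$ for a probability measure $\nu'\le2\nu$.

We can therefore generate $E_N$ by taking independent entries of law $\nu'$ and applying $\mathsf q$ independent $1$-moves, where $\mathsf q$ is Poisson with mean $2q$. Let $E'$ be the matrix after $(\mathsf q-q)_+$ moves. It has $O(m)$ nonzero entries on average, and $\E\|E'\|_{\HS}^2=O(m\delta^2)$. Hence the following event $\mathcal A$ has probability tending to $1$:
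\begin{itemize}
\item $\mathsf q\ge q$ and $\|E'\|_{\HS}^2\le n/2$;
\item $E'$ has at most $\min(n,m^{3/2})$ nonzero rows;
\item if $\delta\le n^{-2}$, then $\|E'\|\le n^{-1/2}$.
\end{itemize}
We have $\mathcal A\subset\mathcal T$. Given $\mathcal A$, the law of $E'$ is invariant under row permutations, and the last $q$ moves are independent of $E'$. By \eqref{chain}, it is enough to show that
\[
\liminf_{N\to\infty}\E[\Phi_{2T_0}(A+E')\mid\mathcal A]\ge\Phi_* .
\]

3. \emph{The initial scale.} If $\delta\le n^{-2}$, this follows from Proposition \ref{input} with $h=N^{-\gamma}$ and $W=E'$. If $\delta>n^{-2}$, then $\Theta\le n/m+2\log n$. Corollary \ref{mono}(2) now gives
\[
\E[\Phi_{2T_0}(A+E')\mid\mathcal A]\ge\Phi_{2T_0}(A)-C\eps^{-14}\bigl(m^{-1/4}\log^{1/2}m+n^{-1/2}\log^{3/2}n\bigr),
\]
and $\Phi_{2T_0}(A)\to\Phi_*$ by Proposition \ref{input}.
\end{proof}

\subsection{The smallest singular value}
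We use the Littlewood--Offord inequality of \cite{Kl}: if $y_1,\dots,y_k\in\C$ have modulus greater than $1$, then a disc of diameter $1$ contains at most $\binom k{\lfloor k/2\rfloor}$ of their $2^k$ subset sums.

\begin{prop}\label{least}
Let Assumption \ref{A2} hold, and fix $0<\tau\le1$. Then $\cD_{\tau n}(A+E_N)$ and $\Phi_{2\tau n}(A+E_N)-\Phi_\infty(A+E_N)$ tend to $0$ in probability.
\end{prop}

\begin{proof}
Put $T=\tau n$ and fix a large integer $\ell$. If $\zeta^\flat$ has no atoms, let $L=1$. Otherwise choose $L$ uniformly in $\{\ell^3,\ell^6,\dots,\ell^{3\ell}\}$. Let $E^+$ be obtained from $E_N$ by one $L$-move.

1. \emph{The move nearly preserves the law.} Call $(i,j)$ marked if $b_{ij}=1$ and $\zeta_{ij}\in Z$. This has probability $\theta=\Pb(\zeta\in Z)m/n^2$. Overwriting given entries has the same effect on the law as conditioning them to be marked. For fixed $L$, the resulting density is
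\[
\frac1n\sum_i\binom{d_i}L\binom nL^{-1}\theta^{-L},
\]
where $d_i$ is the number of marks in row $i$. The rows are independent. So, with $J,J'$ independent uniform $L$-subsets of the columns, this density has variance at most
\[
\frac1n\E\,\theta^{-|J\cap J'|}\le\frac1n\Bigl(1+\frac L{n\theta}\Bigr)^L .
\]
This tends to $0$ if $L=1$, since $m\to\infty$. It tends to $0$ for every fixed $L$ if $m\ge n^{1-o(1)}$. So $E^+$ and $E_N$ are at total variation distance $o(1)$.

On $\mathcal T'=\{\|E_N\|_{\HS}^2\le n/2\}$ we have $\|E^+\|_{\HS}^2\le n$, and $\Pb(\mathcal T')\to1$. By \eqref{bounds},
\begin{equation}\label{stationary}
\E\bigl[\one_{\mathcal T'}\bigl(\Phi_T(A+E^+)-\Phi_T(A+E_N)\bigr)\bigr]\longrightarrow0 .
\end{equation}

2. \emph{The move rarely loses much.} Fix $E_N$ in $\mathcal T'$, a point $z\in D$ and the row $i$. With $g=G^\emptyset x_i$, formula \eqref{ratio} gives $\Delta_\emptyset(i,v)\ge\log|w|$, where
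\[
w=1+\sum_{l\le L}\bigl(\delta\zeta^\flat_l-(E_N)_{ij_l}\bigr)g_{j_l}.
\]
We claim that $\Pb(|w|\le\delta n^{-3})\le C\ell^{-1/2}+o(1)$, uniformly. Let $k$ be the number of $l$ with $|g_{j_l}|\ge n^{-2}$. If $k=0$, then $|w|\ge1/2$. If $L=k=1$, the probability is at most $\sup_y\Pb(|\zeta^\flat-y|\le1/n)$, which tends to $0$. This settles the atomless case.

In the other case, given $L$, the variable $k$ is hypergeometric, with mean $L\alpha$ and variance at most $L\alpha$ for some $\alpha$ independent of $L$. At most one of the $\ell$ values of $L$ satisfies $1/\ell<L\alpha<2\ell$. Markov's and Chebyshev's inequalities therefore give $\Pb(1\le k<\ell)\le3/\ell$.

When $k\ge\ell$, generate each $\zeta_l^\flat$ by a fair choice between two independent copies. Except with probability $O(1/\ell)$, at least $c\ell$ of the $k$ relevant pairs differ by at least $c$. The Littlewood--Offord inequality, applied to these choices, proves the claim.

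3. \emph{Conclusion.} We have $\log_+(n^3/\delta)=o(n)$. By Step 2, \eqref{crude} and Lemma \ref{gain} with $S=\emptyset$, the expectation in \eqref{stationary} is at least
\[
c\tau\eps^{10}\,\Pb\bigl(\cD_T(A+E_N)\ge\eps\bigr)-C\tau\ell^{-1/2}-o(1)
\]
for every small $\eps$. Letting $N\to\infty$ and then $\ell\to\infty$ proves the first assertion.

Thus, with $B=A+E_N$, the area of $D'=\{z\in D:\cN(B-z,e^{-T})\ge1\}$ tends to $0$ in probability. Moreover,
\begin{equation}\label{last}
0\le n^{-1}(\Psi_{2T}-\Psi_\infty)(B-z)\le e^{-2T}+\one_{D'}(z)\bigl(1+Y_B(z)\bigr).
\end{equation}
The second assertion follows from \eqref{bounds} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $B=A+E_N$. Propositions \ref{multi} and \ref{least}, together with \eqref{bounds}, give
\[
\liminf_{N\to\infty}\E[\one_{\mathcal T}\Phi_\infty(B)]\ge\Phi_*.
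\]
The logarithmic potential of the empirical spectral measure $\mu_N$ of $B$ is $u_N=n^{-1}\Psi_\infty(B-\cdot)$. Since $\Psi_t\ge\Psi_\infty$,
\[
\|u_N-\phi_\infty\|_{L^1(D)}\le\Phi_t(B)-\Phi_\infty(B)+\|n^{-1}\Psi_t(B-\cdot)-\phi_\infty\|_{L^1(D)} .
\]
We have $\|E_N\|_1\le\sqrt n\|E_N\|_{\HS}=o(n)$ in probability. So \eqref{szego} yields
\[
\limsup_{N\to\infty}\E\bigl[\one_{\mathcal T}\|u_N-\phi_\infty\|_{L^1(D)}\bigr]\le2\|\phi_t-\phi_\infty\|_{L^1(D)} .
\]
The right side tends to $0$ as $t\to\infty$, and $D$ is arbitrary. Hence $u_N\to\phi_\infty$ in $L^1_{\mathrm{loc}}$, in probability. Taking Laplacians, $\mu_N\to p_*\mathrm L$ vaguely in probability. The limit has mass one, so the convergence is weak. This proves Theorem \ref{main} and Corollary \ref{cor}.\qed

\begin{rem}
The perturbations $\delta Q_N$ of \cite{Noel} are also covered, without the hypothesis on the sets $\{|p-z|^2\le t\}$. With probability tending to one, they have norm at most $N^{-c}$ and, for each fixed $z$, the smallest singular value of $M_N(p)+\delta Q_N-z$ is at least $N^{-C}$. It suffices to apply Proposition \ref{input} and \eqref{last} with $h=N^{-\min(\gamma,2c)}$ and $T=\log^2N$.
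\end{rem}

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}

\subsection{A criterion for failure}
\begin{lem}\label{fail}
Suppose that, along a sequence of values of $N$, we have $\cN(M_N(p)-z,e^{-T})\ge J$ for all $z$ in a fixed disc $\Omega$, where $T\to\infty$ and $JT\ge cn$. Suppose also that, with probability at least $1/2$, either $\rank E_N\le J/2$ or $\|E_N\|\le e^{-T}$. Then the Weyl law fails.
\end{lem}

\begin{proof}
On this event, $X=M_N(p)+E_N-z$ has at least $J/2$ singular values $\le2e^{-T}$. For fixed $t$ and large $N$, this gives $\Psi_\infty(X)\le\Psi_t(X)-cn/4$ on $\Omega$.

Let $\varphi(\lambda)=\int_\Omega\log|\lambda-z|\,dz$. By \eqref{szego} with $t$ large, there is $c'>0$ such that $\int\varphi\,d\mu_N\le\int\varphi\,d(p_*\mathrm L)-c'$ with probability at least $1/3$. The function $\varphi$ is continuous and bounded below. Truncating it above its supremum on the range of $p$ gives a bounded continuous function with the same property.
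\end{proof}

For $p=e^{2i\pi K\xi_1}$, the matrix $M_N(p)$ is a direct sum of $KN^{d-1}$ nilpotent Jordan blocks of size at least $\lfloor N/K\rfloor$. So we may take $J=KN^{d-1}$, $T=N/K$ and $\Omega=D(0,e^{-2})$. If $m\le C_1N^{d-1}$ along a subsequence, choose $K\ge4C_1$. If $\delta\le e^{-c_1N}$ along a subsequence, choose $K\ge2/c_1$. In both cases Markov's inequality shows that Lemma \ref{fail} applies. This proves part (2). The choice $K=1$ proves part (1) when $\gamma=1$.

When $\gamma<1$, it is enough, again by Markov's inequality, to construct a symbol satisfying the first hypothesis of Lemma \ref{fail} with $T=o(N^\gamma\log N)$.

\subsection{Switches}
In dimension one, the symbol $a(x)e^{2i\pi\xi}$ gives the weighted shift $e_s\mapsto a_{s+1}e_{s+1}$, where $a_s=a(s/N)$. A \emph{cell} is a set of $L$ consecutive sites. Take disjoint cells starting at $s$ and $s'$ for which
\begin{equation}\label{lambda}
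\lambda:=\Bigl(\frac{a_{s+1}\cdots a_{s+L}}{a_{s'+2}\cdots a_{s'+L-1}}\Bigr)^{1/2}
\end{equation}
is defined and positive. The \emph{switch} from the first cell to the second adds the entry $\lambda$ at $(s'+1,s)$ and the entry $-\lambda$ at $(s+L,s'+L-1)$.

Let $M$ be the resulting matrix. For $0<t<L$, the vector $M^te_s$ is supported on $\{s+t,s'+t\}$. At the next step the first component cancels, so
\begin{equation}\label{switch}
M^Le_s=\lambda\,a_{s'+2}\cdots a_{s'+L}\,e_{s'+L}.
\end{equation}
A switch modifies only columns in its own cells, and \eqref{switch} depends only on those columns. Switches with disjoint cells therefore do not interfere. We shall get approximate null vectors from the identity
\begin{equation}\label{quasi}
(M-z)\sum_{t<\ell}z^{-t}M^te_s=z\bigl(z^{-\ell}M^\ell e_s-e_s\bigr).
\end{equation}

The symbols are built in stages $k=1,2,\dots$. At stage $k$ we take $N=N_k$ large in terms of $k$ and of the earlier stages. The notations $o(\cdot)$ and $O_k(\cdot)$ refer to $N\to\infty$ with these data fixed. We then install switches with disjoint cells and with $\lambda\le N^{-k}$.

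Let $\chi$ be smooth and supported in $[-\frac12,\frac12]$, with $0\le\chi\le\chi(0)=1$. At size $N$, an entry $\pm\lambda$ at $(t,t')$ is produced by the symbol
\[
\pm\lambda\,\chi\bigl(N^2(x-t/N)\bigr)e^{2i\pi(t-t')\xi}.
\]
Let $g_k$ be the sum of these terms, of which there are at most $N$. Its $C^l$ norm is $O_l(N^{1+2l-k})$, so $g=\sum_kg_k$ is smooth. Also $\|M_{N'}(g_k)\|\le N^{1-k}$ for every $N'$.

Let $\cG_0=[0,1]$. Obtain $\cG_k$ from $\cG_{k-1}$ by removing the open intervals $|x-t/N|<N^{-2}$ around the modified rows. We can keep the total length removed below $10^{-3}$. At size $N_k$, the terms $g_1,\dots,g_{k-1}$ do not affect any column $s$ with $s/N_k\in\cG_{k-1}$. All cells of stage $k$ will be taken among these columns.

\subsection{The case $\gamma=2\varrho/(1+\varrho)<1$}
We take
\[
p=e^{f(x_1)}e^{2i\pi\xi_1}+g(x_1,\xi_1),\qquad f=\lim f_k,\qquad f_0(x)=x.
\]
The matrix is a direct sum of $N^{d-1}$ copies of the one-dimensional matrix, so we may assume $d=1$. We maintain the following properties: $f_k$ is Lipschitz, $\|f_k-f_0\|_\infty<10^{-3}$, and $f_k(\cG_k)\supset[0,1]$.

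1. \emph{Adding an oscillation.} At stage $k$, set
\[
L=\lceil N^{\gamma/2}\log N\rceil,\qquad\eps=2^{-k}(L/N)^\varrho,\qquad\text{so that}\qquad\eps L\sim2^{-k}(\log N)^{1+\varrho}.
\]
A \emph{block} is an interval $[4Lj/N,4L(j+1)/N]\subset\cG_{k-1}$ with $j\ge1$. Put $f_k=f_{k-1}+\eps\sin(\pi Nx/L)$ on the blocks, and $f_k=f_{k-1}$ elsewhere. The increment has $\varrho$-H\"older norm $O(2^{-k})$, so $f$ is $\varrho$-H\"older on $[0,1]$. The oscillation of $f_{k-1}$ on a block is $O_k(L/N)=o(\eps)$.

2. \emph{Sorting the blocks.} Keep the blocks at whose left endpoint $f_{k-1}$ lies in $[0,1]$. Label these endpoints $s_b/N$, $1\le b\le b_*$, so that $y_b=f_{k-1}(s_b/N)$ is nonincreasing. The bounds on $f_{k-1}-f_0$ and on the removed length give
\begin{equation}\label{quantile}
b_*L\ge0.24N,\qquad|y_b-(1-b/b_*)|\le0.01 .
\end{equation}
Let $J=\lfloor c_k\eps N/L\rfloor$, which tends to infinity. If $c_k>0$ is small enough, then
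\begin{equation}\label{gap}
y_b-y_{b+J}\le\eps\qquad(b\le b_*-J).
\end{equation}
Indeed, suppose otherwise. Since $f_{k-1}(\cG_{k-1})\supset[0,1]$, the middle third of $[y_{b+J},y_b]$ is covered by the images of fewer than $J$ blocks and of $O_k(1)$ leftover intervals of length at most $8L/N$. This forces $\eps=O_k(JL/N)$, which is false for small $c_k$.

3. \emph{Installing the switches.} For $b\le b_*-J$, install the switch from the cell starting at $s_b+L$ to the cell starting at $s_{b+J}$. The sine runs through a negative half-period on the first and a positive one on the second. By \eqref{lambda} and \eqref{gap},
\[
2\log\lambda=L(y_b-y_{b+J})-\bigl(\tfrac4\pi+o(1)\bigr)\eps L\le-\eps L/4 .
\]
So $\lambda\le N^{-k}$ and $\log\lambda=o(L)$.

In each block, the part between $\frac58$ and $\frac78$ of its length remains in $\cG_k$. The sine takes all values of $[-1,1]$ there, so the image of this part under $f_k$ contains the image of the whole block under $f_{k-1}$. Thus $f_k(\cG_k)\supset[0,1]$.

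4. \emph{Small singular values.} Let $M$ be the matrix of size $N$ after stage $k$. By \eqref{switch},
\[
M^Le_{s_b+L}=e^{L(y_b+o(1))}e_{s_{b+J}+L}.
\]
Let $P$ be the largest even integer with $(P+1)J\le b_*$, and put $\ell=PL$. Then $P\to\infty$, $J\ell\ge N/5$, and
\[
\ell=O_k(L/\eps)=O_k\bigl(N^\gamma(\log N)^{1-\varrho}\bigr)=o(N^\gamma\log N).
\]
The vectors $M^te_{s_b+L}$, for $b\le J$ and $t<\ell$, have disjoint supports. Since $\int_0^{1/2}(1-u)\,du=\frac38$ and $\int_0^1(1-u)\,du=\frac12$, \eqref{quantile} gives
\[
\|M^{\ell/2}e_{s_b+L}\|\ge e^{0.36\ell},\qquad\|M^\ell e_{s_b+L}\|\le e^{0.52\ell}.
\]
Let $\bigl|\log|z|-\frac12\bigr|<0.01$. Then \eqref{quasi} provides $J$ orthogonal vectors of norm at least $e^{0.1\ell}$. Their images under $M-z$ are orthogonal and have norm at most $4e^{0.03\ell}$.

We choose the later sizes so large that all later stages together change $M$ by at most $e^{-N}$ in norm. Then $\cN(M_N(p)-z,e^{-\ell/20})\ge J$, which is what Lemma \ref{fail} requires.

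\subsection{The case $\gamma=\kappa_1<1$}
Here $d\ge2$. At stage $k$, put
\[
L=\lceil3k\log N\rceil,\qquad w_k=2L/N,\qquad J=\lfloor w_k^{\gamma-1}\rfloor .
\]
In $(w_k^\gamma,3w_k^\gamma)$, place $J$ open intervals of length $w_k$, separated by gaps of length $w_k$. We call them \emph{teeth}. We require $3w_1^\gamma<1/4$, and $3w_k^\gamma<1/(2N_{k-1})$ for $k\ge2$. The new teeth then lie in $\cG_{k-1}$ and contain no sampling point of an earlier size.

Let $V$ be the union of the teeth of all stages. In the open cube, define
\begin{align*}
U_1&=\{x_1>\tfrac12\},\\
U_2&=\{x_1<\tfrac12,\ x_2>\tfrac34\}\cup\{x_1\in V,\ x_2>\tfrac14\},\\
U_3&=\{x_1<\tfrac12,\ x_2<\tfrac14\}\cup\{x_1\in(0,\tfrac12)\setminus\overline V,\ x_2<\tfrac34\}.
\end{align*}
These sets are open, connected and disjoint, and their union is dense. The $w_k$ decrease at least geometrically. So the $r$-neighbourhood of $\partial V$ has length at most
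\[
Cr\sum_{w_k\ge r}w_k^{\gamma-1}+3r^\gamma+2r=O(r^\gamma).
\]
Let $a=1$ on $\{x_1>\frac12\}$, $a=e$ on $U_2$, and $a=0$ elsewhere. Then $p=a(x)e^{2i\pi\xi_1}+g(x_1,\xi_1)$ belongs to $\class$ for every $\varrho$ and satisfies Assumption \ref{A1}. Its matrix is a direct sum over the lattice lines parallel to the first axis. We consider the lines meeting the open cube with $\frac14<x_2<\frac34$. There are at least $N^{d-1}/3$ of them, and they carry the same matrix.

Put $\ell=\lfloor N/(4J)\rfloor$. Then $\ell\asymp N^\gamma L^{1-\gamma}=o(N^\gamma\log N)$. Choose $J$ disjoint segments of $\ell$ sites in $N(\cG_{k-1}\cap(\frac12,1))$, and pair them with the $J$ new teeth. Install a switch from the last $L$ sites of each segment to the last $L$ sites of its tooth. Here $\lambda=e^{1-L/2}\le N^{-k}$.

The weight following a tooth is zero. By \eqref{switch}, the first site $s$ of each segment therefore satisfies $M^\ell e_s=0$, while $M^te_s=e_{s+t}$ for $t\le\ell-L$. For $0<|z|<1/e$, identity \eqref{quasi} gives $J$ singular values at most $e^{L-\ell}$ on each line.

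Taking the later sizes large as before, we obtain $\cN(M_N(p)-z,e^{-\ell/2})\ge JN^{d-1}/3$. Since $J\ell\ge N/5$, Lemma \ref{fail} applies. This completes the proof of Theorem \ref{sharp}.\qed

\end{document}
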